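\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\title{A duality proof of the Poisson variance inequality\\ for H\"ormander--Mikhlin multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-2em}
\begin{abstract}
Mei recently showed that a H\"ormander--Mikhlin multiplier on the real line
increases the Poisson variance of a function by at most a fixed factor at
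every point and every scale. We give a short proof by duality. Because the
reciprocal of the Poisson kernel is a quadratic polynomial, the estimate
reduces to the product rule and Hardy's inequality. The operator-valued and
Schur multiplier versions are deduced from the scalar one, with the same
constants. The method also determines the best constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Let $\mu$ be locally absolutely continuous on $\RR\setminus\{0\}$ and satisfy
the Mikhlin condition
\begin{equation}\label{eq:mikhlin}
 M=\|\mu\|_\infty<\infty,\qquad
 D=\esssup_{\xi\ne0}|\xi\mu'(\xi)|<\infty.
\end{equation}
The Fourier multiplier $T_\mu$ is then classically bounded on $L^p$ for
$1<p<\infty$, and on BMO. Mei \cite{Mei} discovered that, when oscillation is
measured with the Poisson semigroup $P_t$, the BMO estimate holds before any
supremum is taken:
\begin{equation}\label{eq:intro}
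 P_t|T_\mu f|^2-|P_tT_\mu f|^2
 \le(M+2D)^2\bigl(P_t|f|^2-|P_tf|^2\bigr),\qquad f\in L^2(\RR).
\end{equation}
His proof factors the variance as an integral of squares of damped tails of
$\widehat f$. It then expresses the tails of $T_\mu f$ through those of $f$ by
an integral operator, which Hardy's inequality controls. The factorization is
carried out again for operator-valued functions and for Schur multipliers,
each time with an approximation argument. We know of no other proof of
\eqref{eq:intro}.

The proof given here needs no Fourier representation of the variance, and
hence no factorization and no tails. The square root of the variance at the
origin is the norm of $f$ in $L^2(p_t\,dy)$ modulo constants, where $p_t$ is
the Poisson kernel. Its dual norm, on functions $a$ of integral zero, is given by
\[
 \int_\RR\frac{|a(y)|^2}{p_t(y)}\,dy=\pi t\,\|a\|_2^2+\frac\pi t\,\|ya\|_2^2 .
\]
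The adjoint of $T_\mu$ multiplies $\|a\|_2$ by at most $M$, and $\|ya\|_2$ by
at most $M+2D$. One application of Cauchy--Schwarz then gives \eqref{eq:intro}.

The estimate for the adjoint is not new. The functions $a$ above are the
molecules of Coifman--Weiss \cite{CW} and Taibleson--Weiss \cite{TW}, who
proved Hardy-space multiplier theorems by estimating molecules on the Fourier
side. Multipliers for the weight $y^2$ belong to the theory of Muckenhoupt,
Wheeden and Young \cite{MWY}. The same use of the product rule and Hardy's
inequality also occurs in \cite[Appendix C]{Mei}, in a separate estimate for
an $H^1$ square function. Our contribution is the observation that the
molecular norm is exactly dual to the Poisson variance at each fixed point and
scale, so that this classical computation already proves \eqref{eq:intro}.

For Schur multipliers, Mei's inequality is a pointwise form, in dimension one,
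of the endpoint estimate of Conde-Alonso, Gonz\'alez-P\'erez, Parcet and
Tablate \cite{CGPT}. We obtain it by applying \eqref{eq:intro} to each row of
the kernel. The passage to Fourier multipliers whose symbol depends on the row
comes from \cite{CGPT}, and Mei also argues with the row fixed. A different
short proof of the Schatten class bounds is given in \cite{GPPR}, and a weak
type $(1,1)$ bound in \cite{Tian}.

Section~\ref{sec:fourier} treats scalar and operator-valued functions, and
Section~\ref{sec:schur} treats Schur multipliers. Together they prove
Theorem~2.2, Corollary~2.3 and Theorem~3.1 of \cite{Mei}, using no result from
the papers cited above. Appendix~\ref{app:sharp}, which these proofs do not
need, lowers $M+2D$ to the optimal value $D+\sqrt{M^2+D^2}$. For the $L^p$ and
Schatten consequences, which follow by interpolation and are not reproved
here, see \cite[Appendix B]{Mei}.

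\section{Fourier multipliers on the real line}\label{sec:fourier}
We normalize the Fourier transform by
$\widehat f(\xi)=\int f(y)e^{-2\pi iy\xi}\,dy$, and write
$\widehat{T_\mu f}=\mu\widehat f$ and $\langle f,g\rangle=\int f\overline g$.
With $p_t(y)=t/(\pi(t^2+y^2))$ and $P_tf=p_t*f$, the Poisson variance and the
associated BMO seminorm are
\begin{gather*}
 V_t^P(f)(x)=P_t|f|^2(x)-|P_tf(x)|^2
 =\int_\RR|f(y)-P_tf(x)|^2\,p_t(x-y)\,dy,\\
 \|f\|_{\bmo(P)}=\sup_{t>0}\|V_t^P(f)\|_\infty^{1/2}.
\end{gather*}
Throughout this section, $\mu$ is locally absolutely continuous on
$\RR\setminus\{0\}$ and satisfies \eqref{eq:mikhlin}.

\subsection{Molecules and Hardy's inequality}
Let $\cA$ be the space of functions $a$ with $a,\,ya\in L^2(\RR)$ and
$\int a=0$; the first two conditions make $a$ integrable. For $t>0$ put
\begin{equation}\label{eq:norm}
 \|a\|_{(t)}^2=\int_\RR\frac{|a|^2}{p_t}
 =\pi t\,\|a\|_2^2+\frac\pi t\,\|ya\|_2^2 .
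\end{equation}
By Plancherel, $a\in\cA$ exactly when $\widehat a\in W^{1,2}(\RR)$ and
$\widehat a(0)=0$, and then $\|(\widehat a)'\|_2=2\pi\|ya\|_2$.

\begin{lemma}[Molecule estimate]\label{lem:molecule}
If $a\in\cA$, then $T_\mu a\in\cA$ and
$\|T_\mu a\|_{(t)}\le(M+2D)\|a\|_{(t)}$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $\phi=\widehat a$. Since $\phi(\xi)/\xi=\int_0^1\phi'(s\xi)\,ds$,
Minkowski's inequality gives Hardy's inequality
$\|\phi/\xi\|_2\le\int_0^1s^{-1/2}\|\phi'\|_2\,ds=2\|\phi'\|_2$.
The product rule on $\RR\setminus\{0\}$ therefore yields
\[
 \|(\mu\phi)'\|_2\le M\|\phi'\|_2+D\|\phi/\xi\|_2\le(M+2D)\|\phi'\|_2 .
\]
As $\mu$ is bounded, $\mu\phi$ tends to $0$ on both sides of the origin. So
$\mu\phi$ belongs to $W^{1,2}(\RR)$ and vanishes at $0$. Thus $T_\mu a\in\cA$
and $\|yT_\mu a\|_2\le(M+2D)\|ya\|_2$. Combine this with
$\|T_\mu a\|_2\le M\|a\|_2$ in \eqref{eq:norm}.
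\end{proof}

\subsection{The scalar estimate}
\begin{theorem}[Mei]\label{thm:scalar}
For all $f\in L^2(\RR)$, $t>0$ and $x\in\RR$,
\begin{equation}\label{eq:main}
 V_t^P(T_\mu f)(x)\le(M+2D)^2\,V_t^P(f)(x).
\end{equation}
Hence $\|T_\mu f\|_{\bmo(P)}\le(M+2D)\|f\|_{\bmo(P)}\le(M+2D)\|f\|_\infty$,
where infinite values are allowed.
\end{theorem}
\begin{proof}
By translation we may take $x=0$. Write $V(\cdot)=V_t^P(\cdot)(0)$, and set
\[
 g=T_\mu f,\qquad a=\bigl(g-P_tg(0)\bigr)p_t,\qquad b=T_{\overline\mu}\,a .
\]
Then $\int a=0$ and $\|a\|_{(t)}^2=\langle g,a\rangle=V(g)<\infty$, so
$a\in\cA$. Lemma~\ref{lem:molecule}, applied to $\overline\mu$, gives
$\int b=0$ and $\|b\|_{(t)}\le(M+2D)V(g)^{1/2}$. By Plancherel and
Cauchy--Schwarz,
\[
 V(g)=\langle g,a\rangle=\langle f,b\rangle
 =\int_\RR\bigl(f-P_tf(0)\bigr)\overline b
 \le V(f)^{1/2}\|b\|_{(t)}
 \le(M+2D)\,V(f)^{1/2}V(g)^{1/2}.
\]
This is \eqref{eq:main}. For the last assertion, take suprema and use
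$V_t^P(f)\le P_t|f|^2\le\|f\|_\infty^2$.
\end{proof}

\subsection{Operator-valued functions}
Inequality \eqref{eq:main} holds unchanged for $h\in L^2(\RR;\HH)$, where
$\HH$ is a Hilbert space and $V_t^P(h)=P_t\|h\|^2-\|P_th\|^2$. Indeed, $h$ is
essentially separably valued. If $h_j$ are its coordinates in an orthonormal
basis, then $V_t^P(h)=\sum_jV_t^P(h_j)$ and $(T_\mu h)_j=T_\mu h_j$.

Now let $\cM$ be a von Neumann algebra with a normal semifinite faithful trace
$\tau$. For $f\in L^2(\RR;L^2(\cM))$, the column and row variances
\[
 V_{t,c}^P(f)=P_t(f^*f)-(P_tf)^*P_tf,\qquad V_{t,r}^P(f)=V_{t,c}^P(f^*)
\]
take values in $L^1(\cM)$. The seminorm $\|f\|_{\bmo(P)}$ is the supremum,
over $t$ and $x$, of the square roots of their operator norms.

\begin{corollary}[Mei]\label{cor:operator}
For all $f\in L^2(\RR;L^2(\cM))$, $t>0$ and $x\in\RR$,
\[
 0\le V_{t,c}^P(T_\mu f)(x)\le(M+2D)^2\,V_{t,c}^P(f)(x)
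\]
in the order of $L^1(\cM)$, and likewise for $V_{t,r}^P$. Hence
$\|T_\mu f\|_{\bmo(P)}\le(M+2D)\|f\|_{\bmo(P)}\le(M+2D)\|f\|_\infty$.
\end{corollary}
\begin{proof}
A self-adjoint $Z\in L^1(\cM)$ is positive if $\tau(qZq)\ge0$ for every
projection $q\in\cM$, as one sees by taking for $q$ the support of the negative
part of $Z$. For each projection $q$,
\[
 \tau\bigl(q\,V_{t,c}^P(f)(x)\,q\bigr)=V_t^P(fq)(x)\ge0,
 \qquad (T_\mu f)q=T_\mu(fq),
\]
where $fq$ is regarded as a function with values in $\HH=L^2(\cM)$. The column
inequalities thus follow from \eqref{eq:main} for $fq$. The row inequalities
follow by taking adjoints, since $(T_\mu f)^*=T_\nu(f^*)$ and
$\nu(\xi)=\overline{\mu(-\xi)}$ has the same $M$ and $D$. Finally,
$V_{t,c}^P(f)\le P_t(f^*f)\le\|f\|_\infty^2$, and similarly for rows.
\end{proof}

Matrix amplifications are covered by replacing $\cM$ with $M_n(\cM)$. For a
finite sum $f=\sum f_jA_j$ with $f_j\in L^2(\RR)$ and $A_j\in B(\HH)$, the
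column inequality follows in the same way from \eqref{eq:main} for the
functions $f(\cdot)\eta$, $\eta\in\HH$.

\begin{remark}[Functions outside $L^2$]
Let $f\in L^2(p_1\,dy)$. The map $a\mapsto a/p_1$ identifies $\cA$
isometrically with the orthogonal complement of the constants in
$L^2(p_1\,dy)$. By Lemma~\ref{lem:molecule} and the Riesz representation
theorem, there is a $g\in L^2(p_1\,dy)$, unique up to an additive constant,
with $\langle g,a\rangle=\langle f,T_{\overline\mu}a\rangle$ for all $a\in\cA$.
This relation is translation invariant, and it is all that the proof of
Theorem~\ref{thm:scalar} uses about $g$. If we define $T_\mu f=g$, then
\eqref{eq:main} holds for every such $f$. In particular the bound $M+2D$ is
valid on all of $\bmo(P)$; the extension in \cite[Remark 2.5]{Mei} carries an
additional absolute factor.
\end{remark}

\begin{remark}[Relation to the tail identity]
The kernel $e^{-t|u-v|}-e^{-t(u+v)}$ factored in \cite{Mei} is $2t$ times the
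Dirichlet Green function of $t^2-d^2/du^2$ on the half-line. Up to
normalization, \eqref{eq:norm} is the quadratic form of this differential
operator, evaluated at $\widehat a$ on the two half-lines. Duality lets us work
with the operator instead of its inverse, which is why the product rule
suffices.
\end{remark}

\section{Schur multipliers}\label{sec:schur}
Let $H=L^2(\RR)$ and $(U_u\eta)(x)=e^{iux}\eta(x)$. For $X\in B(H)$ put
\[
 S_tX=\int_\RR p_t(u)\,U_uXU_u^*\,du,\qquad
 W_t(X)=S_t(X^*X)-(S_tX)^*S_tX .
\]
If $X\in S_2(H)$ has kernel $k(x,y)$, then $S_tX$ has kernel
$e^{-t|x-y|}k(x,y)$. For $m\in L^\infty(\RR^2)$, let $M_mX$ be the operator
with kernel $mk$. The column seminorm is
$\|X\|_{\bmo_c(S)}=\sup_{t>0}\|W_t(X)\|^{1/2}$, the row seminorm is
$\|X\|_{\bmo_r(S)}=\|X^*\|_{\bmo_c(S)}$, and $\|X\|_{\bmo(S)}$ is their maximum.

\begin{theorem}[Mei]\label{thm:schur}
Let $m\in L^\infty(\RR^2)$. Suppose that, for some representative, almost every
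section $m(x,\cdot)$ and almost every section $m(\cdot,y)$ is locally
absolutely continuous off the diagonal, and that
\[
 M=\|m\|_\infty,\qquad
 D_i=\esssup_{x\ne y}|x-y|\,|\partial_im(x,y)|<\infty\quad(i=1,2).
\]
Then, for $X\in S_2(H)$ and $t>0$,
\[
 W_t(M_mX)\le(M+2D_2)^2\,W_t(X),\qquad
 W_t\bigl((M_mX)^*\bigr)\le(M+2D_1)^2\,W_t(X^*).
\]
Hence $M_m$ multiplies the column and row seminorms by at most $M+2D_2$ and
$M+2D_1$ respectively, and
\[
 \|M_mX\|_{\bmo(S)}\le C_m\|X\|_{\bmo(S)}\le C_m\|X\|,\qquad
 C_m=M+2\max(D_1,D_2).
\]
The same statements are true for $X\in M_n(S_2(H))$, for every $n$.
\end{theorem}

\subsection{Proof by rows}
\begin{lemma}[Row formula]\label{lem:rows}
Let $X\in S_2(H)$ have kernel $k$, let $\eta\in L^2(\RR)\cap L^\infty(\RR)$,
and put
\[
 f_x(u)=\int_\RR e^{iu(x-y)}k(x,y)\eta(y)\,dy .
\]
For almost every $x$, the function $f_x$ belongs to $L^2(\RR)$ and
\begin{equation}\label{eq:row-fourier}
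 \widehat{f_x}(\xi)=2\pi\,k(x,x-2\pi\xi)\,\eta(x-2\pi\xi).
\end{equation}
Moreover, $\langle W_t(X)\eta,\eta\rangle=\int_\RR V_t^P(f_x)(0)\,dx$.
\end{lemma}
\begin{proof}
For almost every $x$ we have $k(x,\cdot)\eta\in L^1\cap L^2$, and the
substitution $y=x-2\pi\xi$ gives the first assertions. Next,
$f_x(u)=(U_uXU_u^*\eta)(x)$ and $P_tf_x(0)=((S_tX)\eta)(x)$. Therefore, by
Tonelli,
\[
 \langle S_t(X^*X)\eta,\eta\rangle
 =\int_\RR p_t(u)\|U_uXU_u^*\eta\|_2^2\,du=\int_\RR P_t|f_x|^2(0)\,dx,
\]
while $\|(S_tX)\eta\|_2^2=\int_\RR|P_tf_x(0)|^2\,dx$. Subtract these two finite
quantities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
Put $\mu_x(\xi)=m(x,x-2\pi\xi)$. For almost every $x$, this symbol is locally
absolutely continuous off the origin, with $|\mu_x|\le M$ and
$|\xi\mu_x'(\xi)|\le D_2$ almost everywhere. By \eqref{eq:row-fourier},
replacing $X$ with $M_mX$ replaces $f_x$ with $T_{\mu_x}f_x$. So
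Lemma~\ref{lem:rows} and Theorem~\ref{thm:scalar} give
\[
 \langle W_t(M_mX)\eta,\eta\rangle
 =\int_\RR V_t^P(T_{\mu_x}f_x)(0)\,dx
 \le(M+2D_2)^2\langle W_t(X)\eta,\eta\rangle .
\]
Such vectors $\eta$ are dense in $H$, which proves the first inequality. The
second is the first one for $X^*$ and the symbol $\overline{m(y,x)}$. The
seminorm bounds follow, because $0\le W_t(Y)\le S_t(Y^*Y)\le\|Y\|^2$ for
$Y\in S_2(H)$. When $X\in M_n(S_2(H))$, the kernel is $M_n$-valued, $\eta$ and
$f_x$ are $\mathbb C^n$-valued, and we use \eqref{eq:main} with
$\HH=\mathbb C^n$.
\end{proof}

\appendix
\section{The best constant}\label{app:sharp}
Hardy's inequality can be replaced by the identity that underlies it. This
improves the constant whenever $D>0$.

\begin{theorem}
Lemma~\ref{lem:molecule}, Theorem~\ref{thm:scalar} and
Corollary~\ref{cor:operator} remain true with $M+2D$ replaced by
\[
 K=D+\sqrt{M^2+D^2}.
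\]
The corresponding replacements can be made in Theorem~\ref{thm:schur}. For
every $M>0$ and $D\ge0$, the symbol $\mu(\xi)=M|\xi|^{iD/M}$ admits no constant
smaller than $K^2$ in \eqref{eq:main}.
\end{theorem}

\begin{proof}
Let $\phi\in W^{1,2}(\RR)$ vanish at $0$. Integration by parts on each
half-line gives $2\operatorname{Re}\int\phi'\overline\phi/\xi=\int|\phi/\xi|^2$.
There are no boundary terms, since $\phi$ is bounded and
$|\phi(\xi)|^2=o(|\xi|)$ at $0$ by Cauchy--Schwarz. Consequently
\[
 \|\phi'\|_2^2=\alpha^2+\beta^2,\qquad
 \alpha=\Bigl\|\phi'-\frac\phi{2\xi}\Bigr\|_2,\quad
 \beta=\Bigl\|\frac\phi{2\xi}\Bigr\|_2 .
\]
The same identity applies to $\mu\phi$, by Lemma~\ref{lem:molecule}. Since
\[
 (\mu\phi)'-\frac{\mu\phi}{2\xi}
 =\mu\Bigl(\phi'-\frac\phi{2\xi}\Bigr)+2\xi\mu'\,\frac\phi{2\xi},
\]
we obtain
\[
 \|(\mu\phi)'\|_2^2\le(M\alpha+2D\beta)^2+(M\beta)^2\le K^2\|\phi'\|_2^2 .
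\]
The last step holds because the matrix
$\left(\begin{smallmatrix}M&2D\\0&M\end{smallmatrix}\right)$ has singular
values $\sqrt{M^2+D^2}\pm D$. As $M\le K$, Lemma~\ref{lem:molecule} holds with
constant $K$. The other proofs carry over unchanged, since $K$ increases with
$M$ and $D$.

For the lower bound, let $\gamma=D/M$ and $\mu(\xi)=M|\xi|^{i\gamma}$, and
suppose that \eqref{eq:main} holds with constant $C^2$. Take
$\phi\in C_c^\infty(0,\infty)$, and define $a$ and $b$ by $\widehat a=\phi$ and
$b=T_{\overline\mu}a$. Both are Schwartz functions in $\cA$. The Schwartz
function $f=b/p_t$ satisfies $P_tf(0)=0$ and $V_t^P(f)(0)=\|b\|_{(t)}^2$, so
\[
 \|b\|_{(t)}^2=\langle f,b\rangle=\langle T_\mu f,a\rangle
 \le V_t^P(T_\mu f)(0)^{1/2}\|a\|_{(t)}\le C\|b\|_{(t)}\|a\|_{(t)} .
\]
Thus $t\|b\|_{(t)}^2\le C^2t\|a\|_{(t)}^2$. Letting $t\to0$ in
\eqref{eq:norm} gives $\|(\overline\mu\phi)'\|_2\le C\|\phi'\|_2$.

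Choose $\phi(\xi)=\xi^{1/2+i\lambda}\chi(\varepsilon\log\xi)$ for $\xi>0$,
where $\lambda\in\RR$, $\varepsilon>0$, and $\chi\in C_c^\infty(\RR)$ is real
with $\|\chi\|_2=1$. The substitution $s=\varepsilon\log\xi$ gives
\[
 \varepsilon\|\phi'\|_2^2=\tfrac14+\lambda^2+\varepsilon^2\|\chi'\|_2^2 .
\]
The function $\overline\mu\phi/M$ has the same form, with $\lambda-\gamma$ in
place of $\lambda$. Put $\kappa=K/M$, so that $\kappa-\kappa^{-1}=2\gamma$, and
take $\lambda=-1/(2\kappa)$, so that $\lambda-\gamma=-\kappa/2$. Letting
$\varepsilon\to0$, we conclude that
\[
 C^2\ge M^2\,\frac{1+\kappa^2}{1+\kappa^{-2}}=K^2 .\qedhere
\]
\end{proof}

\end{document}
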